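\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Strong Data Processing Inequalities for\\ Arbitrary Additive Noise under a Moment Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W\to X\to Y=X+Z$ be a Markov chain with $\E|X|^p\le\gamma$, and let $F_I(t)$ be the supremum of $I(W;Y)$ subject to $I(W;X)\le t$. Calmon, Polyanskiy and Wu gave a lower bound on the gap $t-F_I(t)$ for scalar noise with a density. We prove matching upper and lower bounds for every noise distribution on $\R^d$ and every $p>0$. As $t\to0$, the gap is comparable to $t$ times an explicit overlap functional of the noise, evaluated at radius $(\theta\gamma t^{-1}\log\frac1t)^{1/p}$. Any $\theta<1$ gives an upper bound and any $\theta>1+\min\{1,d/p\}$ gives a lower bound. Both thresholds are optimal.

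This characterizes the noises for which the moment constraint yields a linear strong data processing inequality. For densities that decay like $|z|^{-\beta}$, a linear inequality holds exactly when $p>\beta$, and for $p\le\beta$ we find the asymptotics of the gap, including the constant.

Finally, we determine all $t$ at which $F_I(t)=t$ and, when the capacity is finite, all $t$ at which $F_I(t)$ equals the capacity. No regularity of the noise is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong data processing inequality (SDPI) is a lower bound on the information that a noisy channel destroys. The classical form, which goes back to Dobrushin~\cite{Dob56} and to Ahlswede and G\'acs~\cite{AG76}, is linear: $I(W;Y)\le\eta I(W;X)$ for all chains $W\to X\to Y$, with $\eta<1$. Without input constraints, the best $\eta$ is determined by two-point inputs~\cite{OP}.

For Gaussian noise no linear SDPI holds, even under a power constraint. Polyanskiy and Wu~\cite{PW16} therefore introduced a non-linear contraction curve for total variation, and bounded it from both sides for general additive noise \cite[Theorem~4]{PW16}. Calmon, Polyanskiy and Wu~\cite{CPW} introduced the corresponding curve for mutual information.

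\begin{defn}
Fix $d\ge1$, $p>0$, $\gamma>0$ and a distribution $P_Z$ on $\R^d$. An input $X$ is \emph{admissible} if $\E|X|^p\le\gamma$. With $Y=X+Z$ and $Z$ independent of $(W,X)$, put
\[
F_I(t)=\sup\{I(W;Y): I(W;X)\le t,\ X\text{ admissible}\},\qquad g(t)=t-F_I(t).
\]
The capacity $\Cp$ is the supremum of $I(X;Y)$ over admissible $X$.
\end{defn}

Clearly $F_I(t)\le\min\{t,\Cp\}$. To describe what is known beyond this, let $q$ be the density of the absolutely continuous part of $P_Z$, so that $0\le\int q\le1$, and put
\[
\omega(a)=\int\min\{q(z),q(z+a)\}\,dz,\qquad \Omega(R)=\min_{|a|\le R}\omega(a),\qquad
A_\theta(t)=\Big(\frac{\theta\gamma}{t}\log\frac1t\Big)^{1/p}.
\]
The general diagonal bound \cite[Theorem~2]{CPW} assumes that $d=1$, $p\ge1$ and $Z$ has a density. Evaluated with Dobrushin's coefficient, it reads
\begin{equation}\label{eq:old}
g(t)\ge \tfrac t2\,\Omega\big(2A_{18+o(1)}(t)\big),\qquad t\to0.
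\end{equation}
For such noise, $g>0$ on $(0,\infty)$ if and only if $\omega$ has no zero \cite[Corollary~2]{CPW}. The general horizontal bound \cite[Theorem~5]{CPW} shows that $F_I(t)<\Cp$ for all $t$ if the noise density is bounded, its Fourier transform is rarely small, and an input without atoms achieves capacity.

Related work treats Gaussian noise with a fixed input distribution \cite{Cou,KO} or with an entropy constraint \cite{GST}, and extends the total variation curve to several distributions \cite{LLMS}. We know of no improvement of \eqref{eq:old} for general noise.

\subsection{Overview of results}

The overlap $\omega$ compares two equally likely inputs. Under a moment constraint, however, a point at distance $|a|$ from the origin is rarer than the points near the origin by a factor of order at least $|a|^p$. We build these odds into the overlap. For $K>0$ let
\[
\phi_K(u)=\frac{\log(1+K\min\{u,1\})}{\log(1+K)},\qquad
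\ell_K(a)=\int q(z)\,\phi_K\Big(\frac{q(z+a)}{q(z)}\Big)dz,
\]
and define
\[
\Lambda(R)=\min_{|a|\le R}\ell_{1+|a|^p}(a),\qquad \theta^*=1+\min\{1,d/p\}.
\]
Our main result, Theorem~\ref{thm:main}, shows that for \emph{every} noise, every $\varepsilon\in(0,1)$ and all small $t$,
\begin{equation}\label{eq:intro}
c\,t\,\Lambda\big(A_{\theta^*+\varepsilon}(t)\big)\le g(t)\le C\,t\,\Lambda\big(A_{1-\varepsilon}(t)\big).
\end{equation}
One might hope to bring the two radii together. This is impossible: neither $\theta^*$ nor $1$ can be improved (Proposition~\ref{prop:sharp}). The theorem also replaces the radius $2A_{18+o(1)}$ in \eqref{eq:old} by the optimal $A_{1+\varepsilon}$, which gives the exact exponent of $g$ for the usual light-tailed noises (Corollary~\ref{cor:light}).

By \eqref{eq:intro}, a linear SDPI holds under the moment constraint if and only if $\Lambda$ is bounded away from zero. In contrast with the Gaussian case, this does happen. Theorem~\ref{thm:poly} locates the transition for polynomial tails and computes $g$ asymptotically whenever no linear SDPI holds. For example, for standard Cauchy noise on $\R$,
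\begin{equation}\label{eq:cauchy}
\begin{aligned}
g(t)&\sim\frac{16}{3\sqrt3\,\gamma}\Big(\frac{t}{\log(1/t)}\Big)^{3/2} &&\text{if }p=1,\\
g(t)&\sim 2\operatorname{arsinh}(\gamma^{-1/2})\,\frac{t}{\log(1/t)} &&\text{if }p=2,\\
g(t)&\ge ct &&\text{if }p>2.
\end{aligned}
\end{equation}
Here \eqref{eq:old} gives only the order $t^{1+1/p}(\log\frac1t)^{-1/p}$, which has the wrong power of $t$ for every $p$.

Our last two results describe where the curve meets the trivial bound. We have $F_I(t)=t$ exactly when $t$ is at most the supremum of the entropies of the admissible zero-error inputs for the absolutely continuous part of the noise (Theorem~\ref{thm:diag}). If $\Cp<\infty$, then $F_I(t)=\Cp$ exactly when some capacity-achieving input has entropy at most $t$ (Theorem~\ref{thm:horiz}). The latter result removes the regularity assumptions of \cite[Theorem~5]{CPW}, but unlike that theorem it gives no rate.

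The main tool is Lemma~\ref{lem:pair}, which pairs each input point with a point near the origin, at odds that may depend on $W$. Splitting an input into two-point inputs while keeping the likelihood ratio fixed is the idea of Ordentlich and Polyanskiy~\cite{OP}. Truncating the input and quantizing its tail is taken from~\cite{CPW}. We also treat bounded and large values of a density separately, as is customary for log-Sobolev inequalities.

\subsection{Organization and notation}

Section~\ref{sec:prop} develops the pairing lemma. Section~\ref{sec:general} proves the general diagonal bound, and Section~\ref{sec:poly} treats polynomial tails. Section~\ref{sec:contact} determines the contact with the trivial bound. The appendix shows that the radii are optimal.

\paragraph{Notation.} Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $h_b$ is the binary entropy. Balls are closed and centered at the origin. The entropy of a non-discrete variable is infinite. We write $\Hel^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\Hel^2(P,Q)\le D(P\|Q)$. Positive constants $c,C$ may change from line to line. They may depend on $d,p,\gamma,P_Z$ and on parameters declared fixed, but never on $t$ or $(W,X)$. Integrals against $q(z)\,dz$ are over $\{q>0\}$. An upper bound with a zero denominator is read as $+\infty$.

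\section{Properties of the information loss}\label{sec:prop}

For a pair with $I(W;X)<\infty$, write $\mu=P_X$ and
\[
\Delta=I(W;X)-I(W;Y)=I(W;X|Y).
\]
Thus $g(t)$ is the infimum of $t-I(W;X)+\Delta$ over admissible pairs with $I(W;X)\le t$. Erasing $W$ independently with a fixed probability multiplies both informations by the same factor. Hence $g(t)/t$ is nondecreasing, and
\begin{equation}\label{eq:erase}
g(t)\le \frac{t\,\Delta}{I(W;X)}\qquad\text{for every admissible pair with }t\le I(W;X)<\infty.
\end{equation}

We use one known contraction result. For any channel, $I(W;Y)\le\eta_{\rm TV}I(W;X)$, where $\eta_{\rm TV}=\sup_{x,x'}\TV(P_{Y|X=x},P_{Y|X=x'})$; see \cite[Proposition~II.4.10]{CKZ} and \cite[Sections~1.1--1.2]{PW16}. Since $\TV(P_Z,P_{Z+a})\le1-\omega(a)$, it gives
\begin{equation}\label{eq:dob}
\Delta\ge\Omega(\delta)\,I(W;X)\qquad\text{if $X$ lies in a set of diameter at most $\delta$.}
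\end{equation}
We will apply such bounds conditionally on a function $V$ of $X$, using $I(W;X|Y,V)\le\Delta$.

The function $\phi_K(u)$ is nondecreasing in $u$. It is also nondecreasing in $K$, because for $u\le1$ the function $s\mapsto\log(1-u+ue^s)$ is convex and vanishes at $0$. Further, $\phi_{CK}\le C\phi_K$ for $C\ge1$, and $\min\{u,1\}\le\phi_K(u)\le(1+K)\min\{u,1\}$. In particular,
\begin{equation}\label{eq:compare}
\omega\le\ell_K\le1,\qquad \Omega(R)\le\Lambda(R)\le(2+R^p)\,\Omega(R).
\end{equation}
Translation is continuous in $L^1$ and $\phi_K$ is Lipschitz, so $\omega(a)$ and $\ell_{1+|a|^p}(a)$ are continuous in $a$. If $\int q>0$, then $\Omega(\delta)>0$ for all small $\delta$.

\subsection{The two-point function}

Let $\psi(s,u)=s\log(s/u)-s+u$, with $\psi(0,u)=u$ and $\psi(s,0)=\infty$ for $s>0$. For $s,b,v\ge0$ define
\[
j_{s,b}(v)=\min_{u\ge0}\{\psi(s,u)+v\,\psi(b,u)\}.
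\]
The minimum is attained at $u_v=(s+vb)/(1+v)$, and $j_{s,b}(0)=0$.

\begin{lem}\label{lem:j}
The function $j_{s,b}(v)$ is convex and positively homogeneous in $(s,b)$. It is nondecreasing and concave as a function of $\log(1+v)$. Moreover,
\begin{align}
j_{s,b}(Ku)&\ge\phi_K(u)\,j_{s,b}(K),\label{eq:jphi}\\
j_{s,b}(1)&\ge\tfrac12(\sqrt s-\sqrt b)^2,\label{eq:jhel}\\
j_{s,b}(s)&\ge\tfrac12s\log s\qquad\text{if }s\ge81,\ b\le2.\label{eq:jbig}
\end{align}
\end{lem}

\begin{proof}
Convexity and homogeneity are inherited from $\psi$. Assume $(s,b)\ne(0,0)$. For $v>0$,
\[
j_{s,b}'(v)=\psi\Big(b,\,b+\frac{s-b}{1+v}\Big)\ge0.
\]
The function $x\mapsto\psi(b,b+x(s-b))$ is convex and vanishes at $0$, so $(1+v)j_{s,b}'(v)$ is nonincreasing. This is concavity in $\log(1+v)$, and \eqref{eq:jphi} follows. The inequality $\psi(s,u)\ge(\sqrt s-\sqrt u)^2$ gives \eqref{eq:jhel}. If $v=s$ and $b\le2$, then $u_v\le3$. Hence $j_{s,b}(s)\ge\psi(s,u_v)\ge s\log(s/9)$, which gives \eqref{eq:jbig}.
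\end{proof}

The function $j$ computes the loss of a two-point input. Call $a\in\R^d$ \emph{generic} if the singular parts of $P_Z$ and $P_{Z+a}$ are mutually singular. Almost every $a$ is generic: if a Lebesgue null set $N$ carries the singular part of $P_Z$, then $\int\PP[Z+a\in N]\,da=0$.

Let $a\neq0$ be generic. Let $X=a$ with probability $m=1/(1+K)$, and $X=0$ otherwise. Let $W$ be binary, with law $P$ given $X=a$ and law $Q$ given $X=0$. Put $J(v)=\sum_wj_{P(w),Q(w)}(v)$. Outputs in the singular part determine $X$, so
\begin{equation}\label{eq:two}
I(W;X)=m\,J(K),\qquad \Delta=m\int q(z)\,J\Big(K\frac{q(z+a)}{q(z)}\Big)dz.
\end{equation}

\subsection{The pairing lemma}

For a probability density $f$ with respect to $\mu$ such that $\int f\log f\,d\mu<\infty$, let
\[
\Delta(f)=D(f\mu\|\mu)-D\big((f\mu)*P_Z\,\|\,\mu*P_Z\big).
\]
Let $f_w(x)$ denote the density of $P_{WX}$ with respect to $P_W\otimes\mu$. Then $\Delta=\E\Delta(f_W)$, and for $\mu$-almost every $x$,
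\[
\E f_W(x)=1,\qquad \E\psi(f_W(x),1)=D(P_{W|X=x}\|P_W).
\]

\begin{lem}\label{lem:pair}
Let $\mu(B)>0$ and $\nu=\mu(\cdot\,|B)$. Let $K:\R^d\to[0,\infty)$ satisfy $\bar K=\int K\,d\mu<\infty$. Then
\begin{equation}\label{eq:pair}
\iiint q(z)\,j_{f(x),f(x')}\Big(K(x)\frac{q(z+x-x')}{q(z)}\Big)\,dz\,\nu(dx')\,\mu(dx)
\le\Big(1+\frac{\bar K}{\mu(B)}\Big)\Delta(f).
\end{equation}
If $K=0$ on $B$ and $\bar K\le\mu(B)$, the right side can be replaced by $\Delta(f)$.
\end{lem}

\begin{proof}
Let $\bar f(y)=\E[f(X)|Y=y]$ with $X\sim\mu$, and put $e(x)=\int\psi(f(x),\bar f(y))\,q(y-x)\,dy$. Discarding the singular part of the noise gives
\[
\Delta(f)=\E\psi(f(X),\bar f(Y))\ge\int e\,d\mu.
\]
Take $u=\bar f(x+z)$ in the definition of $j$. This shows that the integral over $z$ in \eqref{eq:pair} is at most $e(x)+K(x)e(x')$. That integral vanishes when $K(x)=0$. The left side of \eqref{eq:pair} is therefore at most
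\[
\int_{\{K>0\}}e\,d\mu+\frac{\bar K}{\mu(B)}\int_Be\,d\mu,
\]
and both claims follow.
\end{proof}

We record two consequences. Suppose that $\mu(B)\ge\frac12$, so that $b=\int f\,d\nu\le2$. Suppose also that $\ell_{K(x)}(x-x')\ge\lambda$ for all $x\in S$ and $x'\in B$. By \eqref{eq:jphi} and Jensen's inequality in $x'$,
\begin{equation}\label{eq:pair2}
\lambda\int_Sj_{f(x),b}(K(x))\,\mu(dx)\le(1+2\bar K)\,\Delta(f).
\end{equation}
In the special case $K=f$ and $S\subset\{f\ge81\}$, inequality \eqref{eq:jbig} turns this into
\begin{equation}\label{eq:large}
\lambda\int_Sf\log f\,d\mu\le6\,\Delta(f).
\end{equation}

\section{Diagonal bound for arbitrary additive noise}\label{sec:general}

\begin{thm}\label{thm:main}
Let $P_Z$ be any distribution on $\R^d$, and let $p,\gamma>0$. Fix $0<\theta_1<1<\theta_2$ and $\theta_3>\theta^*$. There are $c,C>0$ such that, for all sufficiently small $t$,
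\begin{equation}\label{eq:main}
c\,t\max\big\{\Omega(A_{\theta_2}(t)),\ \Lambda(A_{\theta_3}(t))\big\}\ \le\ g(t)\ \le\ C\,t\,\Lambda(A_{\theta_1}(t)).
\end{equation}
\end{thm}

\begin{cor}\label{cor:iff}
For every noise and all $p,\gamma>0$, the following hold.
\begin{enumerate}[(a)]
\item $F_I(t)<t$ for all $t>0$ if and only if $\omega(a)>0$ for all $a$.
\item There is $\eta<1$ with $F_I(t)\le\eta t$ for all $t$ if and only if $\inf_a\ell_{1+|a|^p}(a)>0$.
\item If $\Lambda(2R)\ge c\Lambda(R)>0$ for all large $R$, then $g(t)\asymp t\,\Lambda(A_1(t))$ as $t\to0$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:light}
Suppose that $h(R)=-\log\Omega(R)$ is finite and regularly varying at infinity, and that $h(R)/\log R\to\infty$. Then $-\log g(t)\sim h(A_1(t))$ as $t\to0$.
\end{cor}

\begin{remark}
For a radially nonincreasing density, $\omega(a)=2\PP[Z_1>|a|/2]$, where $Z_1$ is one coordinate of $Z$. So for a density proportional to $e^{-|z|^s}$ with $s>0$,
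\[
-\log g(t)\sim2^{-s}\Big(\frac\gamma t\log\frac1t\Big)^{s/p}.
\]
For standard Gaussian noise and $p=2$, the exponent is $\frac{\gamma}{8t}\log\frac1t$. The formula in \cite[Section~1.1]{CPW} has $1$ in place of $\frac18$ and is valid only as a lower bound on $g$. The factor $\frac18$ is dropped in the computation in Remark~2 of that paper.
\end{remark}

\begin{remark}
When $P_Z$ has a singular part, the condition in Corollary~\ref{cor:iff}(a) is stronger than requiring $\TV(P_Z,P_{Z+a})<1$ for all $a$. The noise $\frac12\sum_{k\ge1}2^{-k}(\delta_k+\mathrm{Unif}(2k-1,2k))$, taken from \cite[Section~2.2]{PW16}, satisfies the latter condition but has $\omega(1)=0$.
\end{remark}

To prove the theorem, split the information as $I(W;X)=I_{\rm in}(R)+I_{\rm out}(R)$, where
\[
I_{\rm in}(R)=\int_{|x|\le R}D(P_{W|X=x}\|P_W)\,\mu(dx).
\]
In the next three lemmas $X$ is admissible, and $r=(2\gamma)^{1/p}$.

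\begin{lem}\label{lem:in}
For all $R>0$, we have $I_{\rm in}(R)\le C\Delta/\Lambda(R+r)+CR^{-p}$.
\end{lem}

\begin{proof}
Let $B$ be the ball of radius $r$, so that $\mu(B)\ge\frac12$. Fix $f=f_w$ and take
\[
K(x)=1+|x|^p+f(x),\qquad\bar K\le2+\gamma.
\]
For $|x|\le R$ and $x'\in B$ we have $1+|x-x'|^p\le CK(x)$, and hence $\ell_{K(x)}(x-x')\ge\Lambda(R+r)/C$. By \eqref{eq:pair2},
\[
M:=\int_{|x|\le R}j_{f(x),b}(K(x))\,\mu(dx)\le\frac{C\Delta(f)}{\Lambda(R+r)}.
\]
In $L^2(\mu)$ we have $\|\sqrt f\|=1$. Thus $|1-\sqrt b|\le\|\sqrt f-\sqrt b\|$, and
\begin{equation}\label{eq:center}
\|\sqrt f-1\|^2\le4\|\sqrt f-\sqrt b\|^2.
\end{equation}
Since $K\ge1$, inequality \eqref{eq:jhel} gives $\|\sqrt f-\sqrt b\|^2\le2M+\int_{|x|>R}(f+2)\,d\mu$. Since $K\ge f$, inequality \eqref{eq:jbig} bounds the integral of $f\log f$ over $\{|x|\le R,\ f\ge81\}$ by $2M$. Finally,
\[
\psi(s,1)\le C(\sqrt s-1)^2+\one\{s\ge81\}\,s\log s.
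\]
Together these give
\[
\int_{|x|\le R}\psi(f,1)\,d\mu\le CM+C\int_{|x|>R}(f+2)\,d\mu.
\]
Average over $W$ and use $\PP[|X|>R]\le\gamma R^{-p}$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $R\ge1$ and $0<\delta\le R$. Cut $\{|x|>R\}$ into pieces by any grid of cubes of diameter $\delta$, and let $\mu_i$ be the masses of the pieces. Then, with $C$ independent of $R$ and $\delta$,
\[
\sum_i\mu_i\log\frac1{\mu_i}\le\frac{\gamma}{R^p}\Big(p\log R+d\log\frac R\delta+C\Big).
\]
\end{lem}

\begin{proof}
Let $\rho_i\ge1$ be the infimum of $|x|/R$ on piece $i$. For $s\ge1$, at most $C(sR/\delta)^d$ pieces have $\rho_i\le s$. Hence the numbers $m_i=R^{-p}(\delta/R)^d\exp(-\rho_i^p)$ have sum at most $CR^{-p}$. Now sum the inequalities $\mu_i\log(1/\mu_i)\le\mu_i\log(1/m_i)+m_i$, and use $\sum_i\mu_i\le\sum_i\mu_i\rho_i^p\le\gamma R^{-p}$.
\end{proof}

\begin{lem}\label{lem:out}
For $R^p\ge81$ and $0<\delta\le R$,
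\begin{align}
I_{\rm out}(R)&\le\frac{\gamma}{R^p}\Big(p\log R+d\log\frac R\delta+C\Big)+\frac{\Delta}{\Omega(\delta)},\label{eq:out1}\\
I_{\rm out}(R)&\le\frac{\gamma}{R^p}\big(2p\log R+C\big)+\frac{6\Delta}{\Lambda(R)}.\label{eq:out2}
\end{align}
\end{lem}

\begin{proof}
Use the pieces of Lemma~\ref{lem:tail}. Let $P_i$, $I_i$ and $\Delta_i$ denote the law of $W$, the information $I(W;X)$ and the loss, conditionally on $X$ lying in piece $i$. Then $\sum_i\mu_i\Delta_i\le\Delta$. By the chain rule and the bound $P_i\le P_W/\mu_i$,
\[
I_{\rm out}(R)=\sum_i\mu_i\big(D(P_i\|P_W)+I_i\big)\le\sum_i\mu_i\log\frac1{\mu_i}+\sum_i\mu_iI_i.
\]
By \eqref{eq:dob}, $I_i\le\Delta_i/\Omega(\delta)$. With Lemma~\ref{lem:tail}, this proves \eqref{eq:out1}.

For \eqref{eq:out2}, take $\delta=R$. Apply \eqref{eq:large} to the conditional pair, with $B$ equal to piece $i$ and $S=B\cap\{f\ge1+R^p\}$. For $x\in S$ and $x'\in B$ we have $f(x)\ge1+|x-x'|^p$, so $\lambda=\Lambda(R)$ is allowed. Averaging over $W$ gives
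\[
I_i\le\log(1+R^p)+6\Delta_i/\Lambda(R).
\]
Since $\sum_i\mu_i\le\gamma R^{-p}$, this proves \eqref{eq:out2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bounds.} We may assume $\int q>0$. Fix $\delta_0$ with $\Omega(\delta_0)>0$. If $d\le p$, add Lemma~\ref{lem:in} to \eqref{eq:out1} with $\delta=\delta_0$. If $d>p$, add it to \eqref{eq:out2}. In both cases, for large $R$,
\[
I(W;X)\le\frac{C\Delta}{\Lambda(R+r)}+\frac\gamma{R^p}\big(\theta^*p\log R+C\big).
\]
Take $R=A_{\theta_3}(t)-r$. The last term is then $(\theta^*/\theta_3+o(1))t$. We may assume $C\ge1$. For every admissible pair with $I(W;X)\le t$, it follows that
\[
t-I(W;X)+\Delta\ge\frac{\Lambda(A_{\theta_3}(t))}{C}\Big(1-\frac{\theta^*}{\theta_3}-o(1)\Big)t.
\]
This is the bound involving $\Lambda$. Using \eqref{eq:out1} with $\delta=R$ instead, together with $\Lambda\ge\Omega$, gives
\[
I(W;X)\le\frac{C\Delta}{\Omega(R+r)}+\frac\gamma{R^p}\big(p\log R+C\big).
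\]
The same argument with $R=A_{\theta_2}(t)-r$ gives the bound involving $\Omega$.

\emph{Upper bound.} Fix $s\in(0,\frac13)$ with $1-2s>\theta_1$. Let $a\ne0$ be generic with $|a|\le A_{\theta_1}(t)$. In \eqref{eq:two} take
\[
K=\max\{4^{1/s},\,|a|^p/\gamma\},\qquad P=\Ber(1-s),\qquad Q=\Ber(m).
\]
The input is admissible. Since $\PP[W=1]\le2m$,
\[
J(K)\ge D(P\|P_W)\ge(1-s)\log\frac1{2m}-\log2\ge(1-2s)\log(1+K).
\]
For small $t$ we have $K\le\theta_1t^{-1}\log\frac1t$. As $\log(1+K)/(1+K)$ decreases for $K\ge2$, we get $I(W;X)\ge(1-2s-o(1))t/\theta_1\ge t$, uniformly in $a$.

The definition of $j$ gives $J(v)\le D(P\|Q)\le\log(1+K)$. Concavity in $\log(1+v)$ gives
\[
J(v)\le J'(0)\log(1+v)=D(Q\|P)\log(1+v)\le\log(1/s)\log(1+v).
\]
Hence $J(Ku)\le\log(1/s)\log(1+K)\,\phi_K(u)$ for all $u\ge0$. By \eqref{eq:erase} and \eqref{eq:two},
\[
\frac{g(t)}t\le\frac{\log(1/s)}{1-2s}\,\ell_K(a)\le C\,\ell_{1+|a|^p}(a).
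\]
Generic points are dense and the right side is continuous, so we may minimize over $|a|\le A_{\theta_1}(t)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:iff} and~\ref{cor:light}]
Since $g(t)/t$ is nondecreasing, the properties of $F_I$ in (a) and (b) depend only on small $t$. Both equivalences then follow from \eqref{eq:main}, \eqref{eq:compare} and the continuity of $\omega$. Part (c) is immediate from \eqref{eq:main}. For Corollary~\ref{cor:light}, the same two displays give
\[
h(A_{\theta_1}(t))-O(\log\tfrac1t)\le-\log g(t)\le h(A_{\theta_2}(t))+O(\log\tfrac1t).
\]
The error terms are $o(h(A_1(t)))$. Use regular variation and let $\theta_1,\theta_2\to1$.
\end{proof}

\section{Exact diagonal gap for noise with polynomial tails}\label{sec:poly}

The next theorem covers Cauchy noise, Student noise and isotropic $\alpha$-stable noise with $\alpha<2$.

\begin{thm}\label{thm:poly}
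Suppose that $Z$ has a positive continuous density with $|z|^\beta q(z)\to\xi\in(0,\infty)$ as $|z|\to\infty$, where $\beta=d+\alpha$ and $\alpha>0$. Put
\[
\tau=\frac{t}{\log(1/t)},\qquad\kappa=\frac d\beta+\frac\alpha p,
\]
and let $\mathsf v_d$ be the volume of the unit ball.
\begin{enumerate}[(a)]
\item If $p>\beta$, there is $\eta<1$ with $F_I(t)\le\eta t$ for all $t$.
\item If $p=\beta$, then as $t\to0$,
\[
g(t)\sim\tau\;\E\log\Big(1+\frac{\xi}{\gamma q(Z)}\Big).
\]
\item If $p<\beta$, then $\kappa>1$ and, as $t\to0$,
\[
g(t)\sim\tau^\kappa\;\frac{\xi\,\mathsf v_d\,\pi\beta}{\gamma^{\alpha/p}\,\alpha\sin(\pi\alpha/\beta)}\ \min_{0<s\le1}\frac{1-(1-s)^{d/\beta}}{s^\kappa}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The assumptions give $q(z)\asymp(1+|z|)^{-\beta}$. If $p>\beta$, integrating over $|z|\le1$ shows that
\[
\liminf_{|a|\to\infty}\ell_{1+|a|^p}(a)\ge(1-\beta/p)\,\PP[|Z|\le1]>0.
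\]
Since $\ell_{1+|a|^p}(a)$ is positive and continuous, (a) follows from Corollary~\ref{cor:iff}(b).

From now on $p\le\beta$, so $\kappa\ge1$. Note that $\alpha(1-p/\beta)=p(\kappa-1)$. Let
\[
k(x,y)=(x+y)\log(x+y)-x\log x-y\log y.
\]
This function is homogeneous of degree one and nondecreasing in each variable. Put
\[
\chi_s(v)=k(1,v)-k(1-s,v)=\int_{1-s}^1\log(1+v/u)\,du.
\]
Substituting the minimizer $u_v$ in the definition of $j$ gives
\begin{equation}\label{eq:k}
j_{s,s'}(v)+j_{1-s,1-s'}(v)=k(1,v)-k(s,vs')-k(1-s,v(1-s'))\ge\chi_s(v)-k(s,vs'),
\end{equation}
with equality when $s'=0$.

Let $q_*=q$ if $p=\beta$, and $q_*(y)=\xi|y|^{-\beta}$ if $p<\beta$. Put $\rho=|x|^{1-p/\beta}$. As $|x|\to\infty$,
\begin{equation}\label{eq:scale}
\rho^\beta q(\rho y)\to q_*(y),\qquad\frac{|x|^p\,q(\rho y+x-x')}{q(\rho y)}\to\frac{\xi}{q_*(y)},
\end{equation}
uniformly for bounded $x'$ and for $y$ in compact subsets of $\R^d\setminus\{0\}$. Define
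\[
G(u)=\int q_*\log\Big(1+\frac{\xi}{\gamma uq_*}\Big)dy,\qquad
\Phi(s)=\int q_*\,\chi_s\Big(\frac\xi{\gamma q_*}\Big)dy=\int_{1-s}^1G(u)\,du.
\]
We will prove that
\begin{equation}\label{eq:goal}
g(t)\sim\gamma^{1-\kappa}\,\tau^\kappa\inf_{0<s\le1}\frac{\Phi(s)}{s^\kappa}.
\end{equation}
If $p=\beta$, then $\kappa=1$ and $G(1)\le G(u)\le G(1)+\log(1/u)$. The infimum is therefore $G(1)$, which gives (b). If $p<\beta$, polar coordinates and an integration by parts give
\[
G(u)=\xi(\gamma u)^{-\alpha/\beta}\frac{\mathsf v_d\,\pi d}{\alpha\sin(\pi\alpha/\beta)},
\]
and integrating in $u$ gives (c). In both cases $\Phi(s)/s$ extends to a positive continuous function on $[0,1]$.

\medskip\noindent\emph{Upper bound in \eqref{eq:goal}.} Fix $s\in(0,1)$. In \eqref{eq:two} take $K=|a|^p/\gamma$, $P=\Ber(s)$ and $Q=\Ber(0)$, so that $J=\chi_s$. As $|a|\to\infty$, we have $I(W;X)\sim sm\log(1/m)$. Choose $a$ so that $I(W;X)=t$; then $m\sim\tau/s$.

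Let $\rho=|a|^{1-p/\beta}$, and note that $\chi_s(v)\le C\log(1+v)$. The region $|z|>|a|/2$ contributes $O(|a|^{-\alpha}\log|a|)=o(\rho^{-\alpha})$ to the integral in \eqref{eq:two}. On the remaining region substitute $z=\rho y$ and factor out $\rho^{-\alpha}$. There $\rho^\beta q(\rho y)\le Cq_*(y)$ and $|a|^\beta q(\rho y+a)\le C$. Since $x\mapsto x\log(1+C/x)$ is increasing, the integrand is dominated by the integrable function $Cq_*\log(1+C/q_*)$. By \eqref{eq:scale},
\[
g(t)\le\Delta\sim m\rho^{-\alpha}\Phi(s)\sim\gamma^{1-\kappa}(\tau/s)^\kappa\,\Phi(s).
\]
Now take the infimum over $s$.

\medskip\noindent\emph{Lower bound in \eqref{eq:goal}.} For each $t$ choose an admissible pair with $I(W;X)\le t$ and
\[
t-I(W;X)+\Delta\le g(t)+o(\tau^\kappa).
\]
By the upper bound, $\Delta=O(\tau^\kappa)$ and $I(W;X)=t-O(\tau)$. It suffices to bound $\Delta$ from below.

Fix $\varepsilon\in(0,\frac12)$. Let $B$ be the ball of radius $(\gamma/\varepsilon)^{1/p}$, so that $\mu(B)\ge1-\varepsilon$. Let $b_w\le2$ be the mean of $f_w$ under $\mu(\cdot\,|B)$. Write $\mathsf E$ for integration in $(w,x)$ with respect to $P_W\otimes\mu$, and put $L=\log(1/t)$. For $1\le\rho\le R$, $|x|\le R$ and $x'\in B$, the tail assumption gives
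\begin{equation}\label{eq:shell}
\frac{q(z+x-x')}{q(z)}\ge c\Big(\frac\rho R\Big)^\beta\quad\text{if }\rho\le|z|\le2\rho,
\qquad\PP[\rho\le|Z|\le2\rho]\ge c\rho^{-\alpha}.
\end{equation}

\emph{Step 1: $\mathsf E(\sqrt f-1)^2=O(\tau)$.} Apply Lemma~\ref{lem:pair} with $K(x)=(1+|x|)^p$. Restrict $z$ to the shell in \eqref{eq:shell} with $R=1+|x|$ and $\rho=R^{1-p/\beta}$. On that shell the argument of $j$ is at least $c$. By \eqref{eq:jphi} with $K=1$, Jensen's inequality and \eqref{eq:jhel},
\[
\mathsf E\big[(1+|x|)^{-p(\kappa-1)}(\sqrt f-\sqrt b)^2\big]\le C\Delta=O(\tau^\kappa).
\]
So the region $|x|^p\le1/\tau$ contributes $O(\tau)$ to $\mathsf E(\sqrt f-\sqrt b)^2$. Its complement contributes at most $\mathsf E[f+b;\,|x|^p>1/\tau]\le2\gamma\tau$. The claim follows from \eqref{eq:center}.

\emph{Step 2: for all fixed $N\ge81$ and $T>0$,}
\begin{equation}\label{eq:mass}
\mathsf E[f;\ f>N,\ |x|>T]\ge(1-o(1))\frac{\tau}{1+\varepsilon}.
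\end{equation}
Let $R=(L/\tau)^{1/p}$, and recall that $\psi(f,1)\le f\log f$ for $f\ge1$. Each of the following four regions contributes $O(\tau)$ to $I(W;X)=\mathsf E\psi(f,1)$.
\begin{itemize}
\item On $\{f\le N\}$, we have $\psi(f,1)\le C(\sqrt f-1)^2$, so Step~1 applies.
\item On $\{|x|>R\}$, use \eqref{eq:out1} with $\delta=1$.
\item On $\{f>N,\ |x|\le T\}$, use \eqref{eq:large} with $\lambda=\Omega(T+(\gamma/\varepsilon)^{1/p})>0$.
\item On $\{f>t^{-1-\varepsilon},\ |x|\le R\}$, use \eqref{eq:shell} with $\rho=\tau^{1/\beta-1/p}$. Here $\rho^{-\alpha}=\tau^{\kappa-1}$ and $(\rho/R)^\beta=t^{1+o(1)}$. For $K\ge t^{-1-\varepsilon}$ we thus have $\phi_K(c(\rho/R)^\beta)\ge\frac{\varepsilon}{1+\varepsilon}-o(1)$. Hence \eqref{eq:large} applies with $\lambda=c\tau^{\kappa-1}$.
\end{itemize}
Outside these regions we have $f>N$, $|x|>T$ and $\psi(f,1)\le(1+\varepsilon)Lf$. Since $I(W;X)=L\tau-O(\tau)$, this proves \eqref{eq:mass}.

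\emph{Step 3: pairing without loss of a constant.} Let $\mathcal A=\{\varepsilon\le|y|\le1/\varepsilon\}$ and
\[
v(y)=\frac{(1-2\varepsilon)\xi}{\gamma q_*(y)},\qquad
\Phi_\varepsilon(s)=\int_{\mathcal A}q_*(y)\chi_s(v(y))\,dy,\qquad
K(x)=\frac{(1-\varepsilon)|x|^p}{\gamma}\one\{|x|>T\}.
\]
For $T$ larger than the radius of $B$, we have $K=0$ on $B$ and $\bar K\le\mu(B)$. So the second form of Lemma~\ref{lem:pair} applies. Restrict it to $z=\rho y$, with $\rho=|x|^{1-p/\beta}$ and $y\in\mathcal A$. By \eqref{eq:scale}, we can fix $T$ so large that, for $|x|>T$, the argument of $j$ is at least $v(y)$ and $\rho^\beta q(\rho y)\ge(1-\varepsilon)q_*(y)$. Jensen's inequality in $x'$ then gives
\begin{equation}\label{eq:step3}
\Delta\ge(1-\varepsilon)\int_{|x|>T}|x|^{-p(\kappa-1)}\int_{\mathcal A}q_*(y)\,\E\big[j_{f_W(x),b_W}(v(y))\big]\,dy\,\mu(dx).
\end{equation}

Put $s(x)=\E[f_W(x);f_W(x)>N]$ and $s'(x)=\E[b_W;f_W(x)>N]$. Then $s'(x)\le2s(x)/N$. Apply convexity and homogeneity of $j$ on the event $\{f_W(x)>N\}$ and on its complement. Since $\E f_W(x)=\E b_W=1$, inequality \eqref{eq:k} yields
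\[
\E\big[j_{f_W(x),b_W}(v)\big]\ge\chi_{s(x)}(v)-s(x)\,k(1,2v/N).
\]
We have $\chi_s(v)\ge s\log(1+v)$, and $v(\mathcal A)$ is a compact subset of $(0,\infty)$. So we can fix $N$ such that the right side is at least $(1-\varepsilon)\chi_{s(x)}(v)$ for all $v\in v(\mathcal A)$.

Let $M_\varepsilon=\inf_{0<s\le1}\Phi_\varepsilon(s)/s^\kappa$. By \eqref{eq:step3}, H\"older's inequality and \eqref{eq:mass},
\begin{align*}
\Delta&\ge(1-\varepsilon)^2M_\varepsilon\int_{|x|>T}|x|^{-p(\kappa-1)}s(x)^\kappa\,\mu(dx)\\
&\ge(1-\varepsilon)^2M_\varepsilon\,\gamma^{1-\kappa}\Big(\int_{|x|>T}s\,d\mu\Big)^\kappa
\ge(1-o(1))\frac{(1-\varepsilon)^2}{(1+\varepsilon)^\kappa}\,M_\varepsilon\,\gamma^{1-\kappa}\tau^\kappa.
\end{align*}
As $\varepsilon\downarrow0$, the continuous functions $\Phi_\varepsilon(s)/s$ on $[0,1]$ increase to the positive continuous function $\Phi(s)/s$. By Dini's theorem $\Phi_\varepsilon/\Phi\to1$ uniformly, so $M_\varepsilon\to\inf_s\Phi(s)/s^\kappa$. This proves \eqref{eq:goal}.
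\end{proof}

\begin{remark}
For standard Cauchy noise, $d=\alpha=1$ and $\xi=1/\pi$. The case $p=2$ of \eqref{eq:cauchy} follows from the identity $\E\log(u^2+Z^2)=2\log(1+u)$ for $u>0$. For $p=1$, the minimum in (c) equals $4/(3\sqrt3)$ and is attained at $s=3/4$. The asymptotically optimal pair constructed above then has $W\ne X$: the variable $W$ reports the rare input only three times out of four.
\end{remark}

\section{Contact with the diagonal and horizontal bounds}\label{sec:contact}

Call a discrete input \emph{separated} if $\omega(x-x')=0$ for any two distinct atoms $x,x'$. Let $t_0$ be the supremum of $H(X)$ over admissible separated inputs.

\begin{thm}\label{thm:diag}
For every noise, $F_I(t)=t$ if and only if $t\le t_0$.
\end{thm}

\begin{thm}\label{thm:horiz}
For every noise with $\Cp<\infty$, we have $F_I(t)=\Cp$ if and only if some admissible $X$ satisfies $I(X;Y)=\Cp$ and $H(X)\le t$.
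\end{thm}

Both proofs use the following reduction to a finite alphabet. Let $(W_n,X_n)$ be admissible pairs. Along a subsequence, the laws $\mu_n$ of $X_n$ converge weakly to the law $\mu$ of an admissible $X$. Given $\delta>0$, choose a grid of cubes of diameter $\delta$ whose boundaries are $\mu$-null. Let $V$ be the cube containing $X$. Put $U=V$ if this cube has positive $\mu$-mass and meets the ball of radius $R$, and $U=*$ otherwise. Define $V_n$ and $U_n$ by applying the same maps to $X_n$.

By Lemma~\ref{lem:tail}, the cubes that miss the ball contribute uniformly little entropy when $R$ is large. Only finitely many $\mu$-null cubes meet the ball, and their $\mu_n$-masses tend to zero. So, for any $\varepsilon\in(0,\frac12)$ and all large $R$,
\begin{equation}\label{eq:finite}
\limsup_nH(V_n|U_n)\le\varepsilon,\qquad\PP[U=*]\le\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
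Let $0<t<t_0$. There is a finitely supported admissible separated input with entropy greater than $t$. If $\int q=0$, take the uniform law on many points near the origin. If $\int q>0$, the atoms of a separated input are uniformly spaced apart, so we can keep finitely many of them and merge the others into an atom of least norm.

Shrink this input slightly so that the moment constraint is strict. Then perturb its atoms to points $x_i'$ whose pairwise differences are generic. The optimal decoder errs with probability at most $\sum_{i<j}\omega(x_i'-x_j')$, which is arbitrarily small by continuity of $\omega$. Fano's inequality and \eqref{eq:erase} with $W=X$ give $g(t)=0$. If $t_0$ is finite, the case $t=t_0$ follows from the monotonicity of $F_I$.

Conversely, let $F_I(t)=t$. We may assume $\int q>0$, since otherwise $t_0=\infty$. Choose pairs with $I(W_n;X_n)\to t$ and losses $\Delta_n\to0$, and apply the reduction with $\Omega(\delta)>0$. By \eqref{eq:dob},
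\[
I(W_n;X_n|V_n)\le\Delta_n/\Omega(\delta)\to0.
\]
Let $P_{n,x}$ and $P_{n,u}$ be the laws of $W_n$ given $X_n=x$ and given $V_n=u$. Lemma~\ref{lem:pair} with $K=1$ and $B=\R^d$, together with \eqref{eq:jphi} and \eqref{eq:jhel}, gives
\[
\iint\omega(x-x')\,\Hel^2(P_{n,x},P_{n,x'})\,d\mu_n\,d\mu_n\le4\Delta_n.
\]
By the triangle inequality, for any two cubes $u,v$ of positive $\mu$-mass,
\[
\Hel^2(P_{n,u},P_{n,v})\iint_{u\times v}\omega(x-x')\,d\mu_n\,d\mu_n\le12\Delta_n+6I(W_n;X_n|V_n)\to0.
\]
Join $u$ and $v$ by an edge if $\iint_{u\times v}\omega(x-x')\,d\mu\,d\mu>0$. By weak convergence, $\Hel(P_{n,u},P_{n,v})\to0$ whenever $u$ and $v$ lie in the same connected component.

Let $\Gamma$ be the component of $V$. Put $\Gamma'=\Gamma$ if $U\ne*$ and $\Gamma'=*$ otherwise, and define $\Gamma_n'$ from $U_n$ in the same way. Consider one of the finitely many cubes $u$ in the alphabet of $U$. The law $P_{n,u}$ has density at most $1/\mu_n(u)=O(1)$ with respect to the law of $W_n$ given the corresponding value of $\Gamma_n'$. The divergence between these two laws is therefore at most a constant times their squared Hellinger distance, which tends to zero. Thus $I(W_n;U_n|\Gamma_n')\to0$, and \eqref{eq:finite} gives
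\[
t=\lim_nI(W_n;V_n)\le H(\Gamma')+\varepsilon\le H(\Gamma)+h_b(\varepsilon)+\varepsilon.
\]
Hence $t\le H(\Gamma)$.

For each component, restrict $\mu$ to the union of its cubes and pick a point of least norm in the support of this restriction. For two different components, $\omega(x-x')$ vanishes almost everywhere for the product of the restrictions. By continuity it vanishes on the product of their supports. Since $\omega(0)>0$, the chosen points are distinct. Replacing $X$ by the point chosen for $\Gamma$ gives an admissible separated input of entropy $H(\Gamma)$. So $t\le t_0$.
\end{proof}

For the horizontal bound we first show that finite capacity already implies the regularity we need.

\begin{lem}\label{lem:small}
Suppose $\Cp<\infty$. Then $Z$ has a density. Moreover, the supremum $\Cp_\delta$ of $I(X;Y)$ over inputs lying in a set of diameter at most $\delta$ tends to zero as $\delta\to0$.
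\end{lem}

\begin{proof}
Let $N_s$ be independent of $Z$, with density proportional to $e^{-|x|/s}$. Let $q_s$ be the density of $Z+N_s$. Then $\log q_s$ is $(1/s)$-Lipschitz. Fix $s_0$ such that $N_{s_0}$ is admissible. Since $I(N_{s_0};N_{s_0}+Z)<\infty$, we have $D(P_{Z+x}\|q_{s_0})<\infty$ for some $x$. Hence $Z$ has a density, and the Lipschitz bound gives $D(q\|q_{s_0})<\infty$.

Fix $\varepsilon\in(0,1)$ and put $\tilde q_s=(1-\varepsilon)q_s+\varepsilon q_{s_0}$ for $s\le s_0$. Its logarithm is also $(1/s)$-Lipschitz, so
\[
\Cp_\delta\le\sup_{|x|\le\delta}D(P_{Z+x}\|\tilde q_s)\le D(q\|\tilde q_s)+\delta/s.
\]
Along a sequence $s\to0$, we have $q_s\to q$ almost everywhere. The function $\log(q/\tilde q_s)$ is bounded above by $\log^+(q/q_{s_0})+\log(1/\varepsilon)$, which is $P_Z$-integrable. Fatou's lemma gives $\limsup D(q\|\tilde q_s)\le-\log(1-\varepsilon)$ along this sequence. Let $\delta$, then $s$, then $\varepsilon$ tend to zero.
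\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horiz}]
Sufficiency follows by taking $W=X$. For necessity, choose admissible pairs with $I(W_n;X_n)\le t$ and $I(W_n;Y_n)\to\Cp$, and apply the reduction. Then
\[
I(X_n;Y_n)\to\Cp,\qquad I(X_n;Y_n|W_n)\to0.
\]

We first show that the limit $X$ achieves capacity. By the chain rule,
\[
I(X_n;Y_n)\le I(U_n;Y_n)+H(V_n|U_n)+\Cp_\delta.
\]
Convolution with a density turns weak convergence of finite measures into convergence in total variation. Hence $(U_n,Y_n)\to(U,Y)$ in total variation. The alphabet of $U$ is finite, so $I(U_n;Y_n)\to I(U;Y)$. Therefore $\Cp\le I(X;Y)+\varepsilon+\Cp_\delta$, and Lemma~\ref{lem:small} gives $I(X;Y)=\Cp$.

It remains to bound $H(X)$. Let $X_n'$ be a conditionally independent copy of $X_n$ given $W_n$. Since $Z$ has a density, $1-\omega(a)=\TV(P_Z,P_{Z+a})$. The triangle inequality and Pinsker's inequality give
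\[
\E[1-\omega(X_n-X_n')]\le\sqrt{2I(X_n;Y_n|W_n)}\to0.
\]
The function $1-\omega$ is continuous and tends to $1$ at infinity. It is positive away from $0$, because a probability density has no nonzero period. So $X_n-X_n'\to0$ in probability.

The grid boundaries are $\mu$-null, so $X_n$ and $X_n'$ give the same value of $U$ with probability tending to one. By Fano's inequality, $H(U_n|W_n)=H(U_n|W_n,X_n')\to0$. Thus $H(U)=\lim_nI(W_n;U_n)\le t$. Letting $R\to\infty$ gives $H(V)\le t$, and therefore
\[
\E\log\frac1{\mu(\{x:|x-X|\le\delta\})}\le t.
\]
Let $\delta\to0$. By monotone convergence, $\E\log(1/\mu(\{X\}))\le t$. So $X$ is discrete and $H(X)\le t$.
\end{proof}

\appendix
\section{Optimality of the radii in Theorem~\ref{thm:main}}

\begin{prop}\label{prop:sharp}
Fix $d$, $p$ and $\gamma$.
\begin{enumerate}[(a)]
\item For Gaussian noise, the upper bound in \eqref{eq:main} fails for every $\theta_1>1$, and the lower bound involving $\Omega$ fails for every $\theta_2<1$.
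\item For every $0<\theta<\theta^*$, there is a noise with a positive, radially decreasing density for which
\[
\liminf_{t\to0}\frac{g(t)}{t\,\Lambda(A_\theta(t))}=0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) For standard Gaussian noise, \eqref{eq:compare} shows that $-\log\Omega(A_\theta)$ and $-\log\Lambda(A_\theta)$ are both asymptotic to $\theta^{2/p}A_1^2/8$. By Corollary~\ref{cor:light}, $-\log g(t)\sim A_1^2/8$.

(b) Choose $\beta>\max\{p,d\}$ with $1+d/\beta>\theta$, and put $\alpha=\beta-d$. Fix $\varepsilon\in(0,p/\beta)$ so small that
\begin{equation}\label{eq:eps}
\frac{\theta(1+2\varepsilon)^p}{1+d/\beta-d\varepsilon/p}<(1-\varepsilon)^p.
\end{equation}
Let $R_0=0$, $R_1=3$ and $R_{n+1}=\exp(\exp R_n)$ for $n\ge1$. Define the noise density by
\[
q(z)=\frac{c_0(1+|z|)^{-\beta}}{\log R_n}\qquad\text{for }R_{n-1}\le|z|<R_n,
\]
where $c_0$ is a normalizing constant. Let $R=R_n$ with $n$ large, and put $\rho=R^{1-p/\beta}$. Then $\PP[|Z|\ge R]\le Ce^{-R}$.

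We first bound $\Lambda$. Let $|a|\le(1-\varepsilon)R$ and $\rho_a=(1+|a|)^{1-p/\beta}\le\rho$. On the shell $\rho_a\le|z|\le2\rho_a$, both $z$ and $z+a$ have norm less than $R$. Hence
\[
\frac{q(z+a)}{q(z)}\ge\frac{c(1+|a|)^{-p}}{\log R},\qquad
\phi_{1+|a|^p}\Big(\frac{q(z+a)}{q(z)}\Big)\ge\frac c{\log^2R}.
\]
The shell has probability at least $c\rho^{-\alpha}/\log R$, so
\begin{equation}\label{eq:lam}
\Lambda((1-\varepsilon)R)\ge c\rho^{-\alpha}/\log^3R.
\end{equation}

Next we construct an input. Put $\delta=\rho R^\varepsilon=o(R)$. Choose $M\asymp(R/\delta)^d$ points at mutual distances at least $\delta$ in the shell $(1+\varepsilon)R\le|x|\le(1+2\varepsilon)R$. With probability $m=\gamma((1+2\varepsilon)R)^{-p}$, let $X$ be uniform on these points. Otherwise let $X=0$. Take $W=X$. This input is admissible, and
\[
t:=H(X)\sim m\,(p+dp/\beta-d\varepsilon)\log R,\qquad\log(1/t)\sim p\log R.
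\]
By \eqref{eq:eps}, $A_\theta(t)\le(1-\varepsilon)R$ for large $n$.

Decode $Y$ to one of the $M$ points if it lies at distance less than $\delta/2$ from that point, and to $0$ otherwise. The error probability is at most
\[
m\,\PP[|Z|\ge\delta/2]+\PP[|Z|\ge R]\le Cm\delta^{-\alpha}.
\]
Fano's inequality gives $g(t)\le H(X|Y)\le Cm\delta^{-\alpha}\log R\le Ct\delta^{-\alpha}$. With \eqref{eq:lam}, we obtain
\[
\frac{g(t)}{t\,\Lambda(A_\theta(t))}\le CR^{-\alpha\varepsilon}\log^3R\to0.\qedhere
\]
\end{proof}

\end{document}
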